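\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\alph*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\yhat}{\hat{y}}

\title[Quasi-coincidence via lowest terms]{Quasi-coincidence of positroid cluster structures via lowest terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

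\begin{document}

\begin{abstract}
A Postnikov diagram gives two cluster structures on an open positroid variety, according to whether its regions are labelled by the sources or by the targets of the strands.
Muller and Speyer's conjecture that these structures quasi-coincide was proved by Pressland using categorification, and by Casals, Le, Sherman-Bennett and Weng using weaves.
We give a short proof that needs neither theory, and treats connected and disconnected positroids alike.
It rests on an elementary observation: if cluster monomials from two upper cluster structures on the same ring have the same lowest term, then they are equal.
The argument also identifies the twist with the Donaldson--Thomas transformation.
\end{abstract}

\maketitle

\section{Introduction}

Open positroid varieties \cite{KLS} are the complex counterparts of Postnikov's cells in the totally non-negative Grassmannian \cite{Pos}.
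Galashin and Lam \cite{GL}, extending work of Scott \cite{Sco} and of Serhiyenko, Sherman-Bennett and Williams \cite{SSBW}, showed that their coordinate rings are cluster algebras.
An initial cluster consists of one Pl\"ucker coordinate for each alternating region of a Postnikov diagram, recording the strands that have this region on their left.
A strand can be named after its source or after its target, and the two choices usually lead to different sets of cluster variables.

Muller and Speyer \cite[Rem.~4.7]{MS} expected the difference to be only a rescaling by frozen variables.
In the precise form given by Fraser and Sherman-Bennett \cite[Conj.~1.1]{FSB}, the conjecture is that the two cluster structures \emph{quasi-coincide}.
Pressland \cite[Thm.~6.16]{Pre} proved it by reducing to connected positroids and comparing the derived categories of two Frobenius categorifications.
Casals, Le, Sherman-Bennett and Weng \cite{CLSW} proved it by converting plabic graphs into Demazure weaves and computing the Donaldson--Thomas transformation on a moduli space of flags.
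Wu \cite{Wu} has since extended the theorem to relabelled plabic graphs, taking Pressland's result as an input.

In this paper we prove the theorem by comparing lowest terms of Laurent polynomials.
Suppose that $x$ and $z$ are clusters in two upper cluster structures on one ring.
A Jacobian calculation shows that a generic lowest-term valuation for $x$ is also a lowest-term valuation for $z$.
If cluster monomials $f$ in $x$ and $g$ in $z$ have the same lowest term, each therefore occurs in the Laurent expansion of the other.
Reversing the order on monomials then shows that they have the same highest term too, and so $f=g$.

To apply this, we twist the target-labelled seed and mutate it along a green-to-red sequence.
Up to frozen factors, the lowest terms of the resulting cluster variables are the inverses of the twisted variables we started from.
The untwisted target-labelled variables have these same lowest terms, as one sees from their expansions in perfect matchings.
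Hence the two clusters agree up to frozen factors, and the theorem follows quickly.
We never need to know the green-to-red sequence, or to compute any mutation in it.

We quote three results on positroids, all of which predate the solution of the conjecture and also underlie \cite{Pre}: the existence of the two (upper) cluster structures, Muller and Speyer's formula for the twist, and Ford and Serhiyenko's theorem that the quiver has a green-to-red sequence.
From the general theory of cluster algebras we use the separation formulae and standard properties of $\mathbf c$-vectors, $\mathbf g$-vectors and $F$-polynomials.

Several ideas come from earlier work.
Both previous proofs use a green-to-red sequence, and the deduction of quasi-coincidence from a statement about the twist appears in \cite{CLSW} and \cite[Prop.~7.3]{Pre}.
Within a single cluster structure, it is known that $\mathbf g$-vectors determine cluster monomials \cite{DWZ}, and that tropical data single out the Donaldson--Thomas transformation among cluster transformations \cite[\S3.2]{GS}.
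Pressland applies the categorical form of this principle \cite[\S6]{Pre}, after placing both structures in one category.
Our contribution is that the principle holds directly between different cluster structures.
That a logarithmic volume form determines the monomial valuations of a torus is familiar from Gross, Hacking and Keel \cite[\S1]{GHK}, and the simultaneous use of lowest and highest terms from Qin \cite{Qin}.
A different link between matchings and $F$-polynomials, by explicit mutations, is due to M\'esz\'aros, Musiker, Sherman-Bennett and Vidinas \cite{MMSV}.

Sections~\ref{s:positroids} and~\ref{s:quasi} contain the definitions and the quoted results.
Section~\ref{s:lowest} compares lowest terms in general, and Section~\ref{s:proof} applies this to positroids.
In Section~\ref{s:twist} we record what the proof says about the twist.

\section{Positroid varieties and their cluster structures}
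\label{s:positroids}

\subsection{Postnikov diagrams and perfect matchings}

Our conventions are those of \cite[\S2]{Pre}.

\begin{defn}[\cite{Pos}]
Mark points $1,\dots,n$ clockwise on the boundary of a disc.
A \emph{Postnikov diagram} is a family of $n$ oriented curves in the disc, called \emph{strands}, with each marked point the source of one strand and the target of one.
There are finitely many crossings, all transverse double points, and the marked points also count as crossings.
We require that
\begin{enumerate}[label=(P\arabic*)]
\item each strand is crossed alternately from the left and from the right,
\item\label{P2} no strand crosses itself in the interior of the disc, and
\item\label{P3} two strands leaving a common crossing do not meet again.
\end{enumerate}
\end{defn}

Fix such a diagram $D$, not necessarily connected.
The strands cut the disc into \emph{oriented} regions, around which they run consistently, and \emph{alternating} regions.
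The quiver $Q$ has the alternating regions as its vertex set $Q_0$ and the crossings as its arrow set $Q_1$.
The arrow $\alpha$ points from the region $s(\alpha)$ between the strands entering $\alpha$ to the region $t(\alpha)$ between those leaving it.
A vertex is \emph{frozen} if it meets the boundary of the disc, and \emph{mutable} otherwise.
The exchange matrix $B_D$ has entries
\[b_{ij}=\#\{j\to i\}-\#\{i\to j\}\qquad(i\in Q_0,\ j\text{ mutable}).\]

The plabic graph has a black node in each anticlockwise region, a white node in each clockwise region, and an edge through each crossing; at a marked point this is a half-edge.
Its edges are thus indexed by $Q_1$ and its faces by $Q_0$.
Being dual to this graph, $Q$ is connected even if $D$ is not.

A \emph{perfect matching} is a set $\mu\subseteq Q_1$ containing exactly one edge at each node.
We identify subsets of $Q_1$ with their indicator vectors in $\ZZ^{Q_1}$.
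The \emph{boundary value} $\partial\mu$ is the set of marked points whose half-edge either has a white node and lies in $\mu$, or has a black node and does not.
The boundary values have a common size $k$, and they form the \emph{positroid} $\mathcal P$ of $D$.

For $j\in Q_0$, let $I_j^\src$ be the set of sources, and $I_j^\tgt$ the set of targets, of the strands with $j$ on their left.

\begin{defn}[\cite{MS}]
\label{d:wedge}
By \ref{P2} and \ref{P3}, the parts of the strands that leave a crossing $\alpha$ cut the disc into two pieces.
The piece containing $t(\alpha)$ is the \emph{downstream wedge} of $\alpha$.
In the same way, the parts that enter $\alpha$ bound its \emph{upstream wedge}, which contains $s(\alpha)$.
For any region $r$ of $D$, let $\m_r^\src$ be the set of crossings whose downstream wedge contains $r$, and $\m_r^\tgt$ the set of those whose upstream wedge contains $r$.
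\end{defn}

\subsection{Cluster structures and the twist}

Let $R$ be a $\CC$-algebra which is a domain, with fraction field $K$.
We write a seed in $K$ as $(x,B)$.
The cluster $x=(x_i)_{i\in Q_0}$ includes the frozen variables, and $B=(b_{ij})$ has a column for each mutable $j$ and skew-symmetric mutable part.
Laurent monomials always have coefficient $1$.
Let $\PP(x)$ be the group of Laurent monomials in the frozen variables and, leaving the matrix understood, put
\[\yhat_j(x)=\prod_{i\in Q_0}x_i^{b_{ij}}\qquad(j\text{ mutable}).\]
We call $(x,B)$ a \emph{seed of $R$} if $R$ is its upper cluster algebra with frozen variables inverted, that is, if
\begin{equation}
\label{eq:upper}
R=\bigcap_{x'}\CC[x'^{\pm1}],
\end{equation}
where $x'$ runs over the clusters obtained from $(x,B)$ by sequences of mutations.
All cluster variables then lie in $R$, by the Laurent phenomenon.
The mutation class of a seed of $R$ is an \emph{upper cluster structure} on $R$.

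Inside the affine cone over the Grassmannian of $k$-planes in $\CC^n$, the cone $\widehat\Pi^\circ_{\mathcal P}$ over the open positroid variety is defined by $\Delta_I=0$ for $I\notin\mathcal P$ and $\Delta_{I_j^\tgt}\neq0$ for frozen $j$.
We write
\[R_D=\CC[\widehat\Pi^\circ_{\mathcal P}],\qquad x_j^\src=\Delta_{I_j^\src},\qquad x_j^\tgt=\Delta_{I_j^\tgt}.\]

\begin{thm}
\label{t:GL}
Both $(x^\src,B_D)$ and $(x^\tgt,B_D)$ are seeds whose cluster algebra and upper cluster algebra equal $R_D$.
\end{thm}

For the cluster algebras this is \cite[Thm.~3.5]{GL}; see also \cite[Rem.~2.16]{FSB}.
They equal their upper cluster algebras because they are locally acyclic \cite[Thm.~3.3]{MSacyclic}, \cite[Thm.~2]{Mul}.
The two mutation classes are the \emph{source-labelled} and \emph{target-labelled} cluster structures.

Let $\MM\subseteq\ZZ^{Q_1}$ be the lattice of vectors whose entries have the same sum around every node.
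Write $w^\mu$, for $\mu\in\MM$, for the monomials in the group algebra $\CC[\MM]$.
This is the coordinate ring of the torus $\mathbb G_m^E/\mathbb G_m^{V-1}$ of \cite{MS}.

\begin{thm}[{Muller--Speyer \cite[Thms.~5.3, 6.7, 7.1]{MS}}]
\label{t:MS}
\leavevmode
\begin{enumerate}
\item\label{MS-basis} For $j\in Q_0$, the sets $\m_j^\src$ and $\m_j^\tgt$ are perfect matchings with boundary values $I_j^\src$ and $I_j^\tgt$.
Each of $(\m_j^\src)_{j\in Q_0}$ and $(\m_j^\tgt)_{j\in Q_0}$ is a basis of $\MM$.
\item The rule $\Delta_I\mapsto\sum_{\partial\mu=I}w^\mu$, where $\mu$ runs over perfect matchings, identifies $R_D$ with a subalgebra of $\CC[\MM]$.
\item Pull-back along the left twist is an automorphism $\tau$ of $R_D$, satisfying
\[\tau^{-1}(x_j^\src)=w^{-\m_j^\src},\qquad\tau(x_j^\tgt)=w^{-\m_j^\tgt}\qquad(j\in Q_0).\]
\end{enumerate}
\end{thm}

We will not need the definition of the twist.

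\section{Quasi-coincidence and green-to-red sequences}
\label{s:quasi}

\begin{defn}[{\cite{Fra}, \cite[\S3]{Pre}}]
\label{d:qc}
Two cluster structures on $R$ \emph{quasi-coincide} if the identity is a quasi-cluster morphism between them.
This means that
\begin{enumerate}
\item\label{qc-a} they have the same group $\PP$ of frozen Laurent monomials, and each mutable variable of the first is a mutable variable of the second times an element of $\PP$;
\item\label{qc-b} they induce the same cluster structure on $R/(p-1:p\in\PP)$; and
\item\label{qc-c} seeds which correspond under \ref{qc-b} have the same $\yhat$-variables.
\end{enumerate}
\end{defn}

As Fraser showed \cite[Prop.~3.2]{Fra}, this can be checked on one pair of seeds.
Call seeds $(x,B)$ and $(z,C)$ \emph{proportional} if $\PP(x)=\PP(z)$ and, for all mutable $j$,
\[z_j/x_j\in\PP(x),\qquad\yhat_j(z)=\yhat_j(x).\]
Write $(x,B)\sim(z,C)$ if some seed obtained from $(x,B)$ by mutating and permuting the mutable indices is proportional to $(z,C)$.

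\begin{lem}
\label{l:sim}
The relation $\sim$ is an equivalence relation on seeds of $R$, preserved by automorphisms of $R$.
Seeds related by $\sim$ define cluster structures which quasi-coincide.
\end{lem}
\begin{proof}
Reducing the $\yhat$-variables modulo $\PP(x)$ shows that the matrices of proportional seeds have the same mutable part.
Writing $[a]_+=\max(a,0)$, mutation at $l$ is given by
\[x_l'=\frac{1+\yhat_l}{x_l}\prod_ix_i^{[-b_{il}]_+},\qquad
\yhat_l'=\yhat_l^{-1},\qquad
\yhat_j'=\yhat_j\,\yhat_l^{[b_{lj}]_+}(1+\yhat_l)^{-b_{lj}}\quad(j\neq l);\]
see \cite[Prop.~3.9]{FZ}.
Simultaneous mutation therefore preserves proportionality, and so $\sim$ is an equivalence relation.
It is clearly preserved by automorphisms.
If $(x,B)\sim(z,C)$, then all seeds of the two structures are matched in proportional pairs.
The two seeds in a pair become equal when the frozen variables are set to $1$, and \ref{qc-a}--\ref{qc-c} follow.
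\end{proof}

A \emph{green-to-red sequence} for $B$ is a sequence of mutations after which every $\mathbf c$-vector is non-positive.
This depends only on the mutable part of $B$.

\begin{thm}[{Ford--Serhiyenko \cite[Thm.~1.2]{FS}}]
\label{t:FS}
For every Postnikov diagram $D$, the matrix $B_D$ has a green-to-red sequence.
\end{thm}

Reversing all strands replaces $B_D$ by $-B_D$, so sign conventions do not affect this statement.
We use it through the following standard fact.

\begin{prop}
\label{p:red}
Let $(x',B')$ be obtained from $(x,B)$ by a green-to-red sequence, and write $\yhat=\yhat(x)$.
After permuting the mutable indices of $(x',B')$, we have
\begin{equation}
\label{eq:red}
x_j'=p_j\,x_j^{-1}F_j(\yhat),\qquad
\yhat_j(x')=\yhat_j^{-1}\prod_{i\ \mathrm{mutable}}F_i(\yhat)^{b'_{ij}}
\end{equation}
for all mutable $j$, where $p_j\in\PP(x)$ and each $F_j$ is a polynomial with constant term $1$.
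\end{prop}
\begin{proof}
The matrix of $\mathbf c$-vectors is minus a permutation matrix \cite[Prop.~2.10]{BDP}, and we reindex to make it minus the identity.
The matrix of $\mathbf g$-vectors is its inverse transpose \cite[Thm.~1.2]{NZ}, so is also minus the identity.
Now \eqref{eq:red} consists of the separation formulae \cite[Cor.~6.3, Props.~3.9, 3.13]{FZ}.
The $F$-polynomials have constant term $1$ by \cite[Thm.~1.7]{DWZ}.
\end{proof}

\section{Comparison of lowest terms}
\label{s:lowest}

In this section $R$ is arbitrary, and $x$ and $z$ are the clusters of any two seeds of $R$.
We do not assume that these seeds are related by mutations.
The first lemma uses the well-known mutation invariance of the logarithmic volume form (cf.~\cite[App.~A]{BMRS}).

\begin{lem}
\label{l:jacobian}
The logarithmic Jacobian
\[J=\det\Bigl(\frac{x_l}{z_i}\frac{\partial z_i}{\partial x_l}\Bigr)_{i,l\in Q_0}\]
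is a non-zero scalar multiple of a Laurent monomial in $x$.
\end{lem}
\begin{proof}
Put $\Omega_x=\bigwedge_idx_i/x_i$, so that $\Omega_z=J\,\Omega_x$.
The right-hand side of an exchange relation for $x_lx_l'$ does not involve $x_l$, so mutation changes $\Omega_x$ only by a sign.
Hence, up to sign, $J\in K^\times$ is unchanged when $x$ and $z$ are replaced by any clusters $x'$ and $z'$ in their respective mutation classes.

Every $z_i'$ lies in $R\subseteq\CC[x'^{\pm1}]$, and so
\[J\prod_iz_i'=\pm\det\Bigl(x_l'\frac{\partial z_i'}{\partial x_l'}\Bigr)\in\CC[x'^{\pm1}].\]
Varying $x'$ and using \eqref{eq:upper} gives $J\prod_iz_i'\in R\subseteq\CC[z'^{\pm1}]$, whence $J\in\CC[z'^{\pm1}]$.
Varying $z'$ now gives $J\in R$.
By symmetry $J^{-1}\in R$, so $J$ is a unit of $\CC[x^{\pm1}]$.
\end{proof}

Call $\omega\in\RR^{Q_0}$ \emph{generic} if its entries are linearly independent over $\QQ$.
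Among the monomials $x^a$ occurring in a non-zero $f\in\CC[x^{\pm1}]$, exactly one then minimises $\omega\cdot a$.
We call it the \emph{lowest monomial} of $f$, and write $\nu_\omega(f)$ for the minimum.
This extends to a valuation $\nu_\omega$ on $K$, with $\nu_\omega(0)=\infty$.
A valuation of this form is a \emph{lowest-term valuation for $x$}.

\begin{lem}
\label{l:valuation}
Every lowest-term valuation for $x$ is a lowest-term valuation for $z$.
\end{lem}
\begin{proof}
Let $\omega$ be generic, let $x^{a_i}$ be the lowest monomial of $z_i$, and let $A=(a_{il})$ be the integer matrix with rows $a_i$.
The operator $x_l\,\partial/\partial x_l-a_{il}$ kills $x^{a_i}$ and multiplies every other monomial by a scalar.
Thus
\[\nu_\omega\Bigl(\frac{x_l}{z_i}\frac{\partial z_i}{\partial x_l}-a_{il}\Bigr)>0,\qquad\text{and hence}\qquad\nu_\omega(J-\det A)>0.\]
In particular $\nu_\omega(J)\geq0$, and the same argument gives $\nu_{-\omega}(J)\geq0$.
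By Lemma~\ref{l:jacobian} these two numbers sum to zero.
So $\nu_\omega(J)=0$, which forces $\det A\neq0$.

It follows that the numbers $\nu_\omega(z_i)=\omega\cdot a_i$ are linearly independent over $\QQ$.
Distinct Laurent monomials in $z$ therefore have distinct values, and the value of a Laurent polynomial in $z$ is the least value of a monomial occurring in it.
\end{proof}

\begin{prop}
\label{p:rigid}
Let $f,g\in R$, where $f$ is a Laurent monomial in $x$ and $g$ is a Laurent monomial in $z$.
If $\nu_\omega(f)=\nu_\omega(g)$ for one generic $\omega$, then $g$ is a scalar multiple of $f$.
\end{prop}
\begin{proof}
Both $f$ and $g$ are Laurent polynomials in either cluster.
By Lemma~\ref{l:valuation}, both $\nu_\omega$ and $\nu_{-\omega}$ are lowest-term valuations for either cluster.
The hypothesis thus says that $f$ is the lowest monomial in the $x$-expansion of $g$, and also that $g$ is the lowest monomial in the $z$-expansion of $f$.
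Since each occurs in the expansion of the other,
\[\nu_{-\omega}(g)\leq\nu_{-\omega}(f)\leq\nu_{-\omega}(g).\]
So $f$ maximises, as well as minimises, $\omega\cdot a$ among the monomials $x^a$ occurring in $g$.
It is therefore the only such monomial.
\end{proof}

\begin{thm}
\label{t:criterion}
Let $(x,B)$ and $(z,B)$ be seeds of $R$, where $B$ has linearly independent columns and a green-to-red sequence.
Write $\yhat=\yhat(x)$, and suppose that
\[z_j=x_j^{-1}P_j(\yhat)\qquad\text{for all }j\in Q_0,\]
where each $P_j$ is a polynomial with constant term $1$.
Then $(z,B)$ is proportional to the seed $(x',B')$ of Proposition~\ref{p:red}, and so $(x,B)\sim(z,B)$.
\end{thm}
\begin{proof}
Since the columns of $B$ are independent, we can choose a generic $\omega$ such that $\nu=\nu_\omega$ is positive on every $\yhat_j$.
A polynomial in $\yhat$ with constant term $1$ then has lowest term $1$.

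For frozen $j$, put $p_j=x_j^2$ and $F_j=1$, so that the first formula in \eqref{eq:red} holds for all $j\in Q_0$.
The elements $x_j'/p_j$ and $z_j$ of $R$ both have lowest term $x_j^{-1}$.
By Lemma~\ref{l:valuation}, $\nu$ is a lowest-term valuation for $x'$, so Proposition~\ref{p:rigid} applies to the clusters $x'$ and $z$.
It shows that $z_j$ is a scalar multiple of $x_j'/p_j$, and the common lowest term shows that the scalar is $1$.
Thus
\begin{equation}
\label{eq:match}
z_j=x_j'/p_j=x_j^{-1}F_j(\yhat)\qquad(j\in Q_0).
\end{equation}
For frozen $j$ this reads $z_j=x_j^{-1}$, so $\PP(z)=\PP(x)=\PP(x')$.

Finally, by \eqref{eq:match}, both $\yhat_j(z)$ and $\yhat_j(x')$ are Laurent monomials in $x'$.
Both have value $-\nu(\yhat_j)$, the first because $\nu(z_i)=-\nu(x_i)$ for all $i$, and the second by \eqref{eq:red}.
Hence they are equal.
\end{proof}

\section{Proof of the quasi-coincidence theorem}
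\label{s:proof}

We return to the diagram $D$.
Every seed named in this section has matrix $B_D$, so we denote it by its cluster.
By Theorems~\ref{t:GL} and~\ref{t:MS}, the families $u^\src=\tau^{-1}(x^\src)$ and $u^\tgt=\tau(x^\tgt)$ are seeds of $R_D$, with
\[u_j^\src=w^{-\m_j^\src},\qquad u_j^\tgt=w^{-\m_j^\tgt}.\]
We need to compare $u^\src$ with $u^\tgt$, and to expand $x^\tgt$ in $u^\tgt$.
The combinatorial facts involved are known: see \cite[\S5, Props.~7.13, B.6]{MS} and \cite[proof of Thm.~5.17]{FSB}.
Their proofs are short, so we include them.

For $h\in\ZZ^{Q_0}$, define $\nabla h\in\ZZ^{Q_1}$ by $\nabla h(\alpha)=h(t(\alpha))-h(s(\alpha))$.
Let $(e_j)$ be the standard basis of $\ZZ^{Q_0}$.
A mutable region $j$ is a polygon, each side of which runs along a strand from a corner $\alpha$ with $t(\alpha)=j$ to a corner $\beta$ with $s(\beta)=j$.
Its set $E_j$ of corners thus consists of $d_j$ incoming and $d_j$ outgoing arrows, for some $d_j\geq1$.

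\begin{lem}
\label{l:wedge}
Let $\m$ stand for either $\m^\src$ or $\m^\tgt$, and let $j$ be mutable. Then
\begin{enumerate}
\item\label{w-count} $|\m_i\cap E_j|=d_j-1+\delta_{ij}$ for all $i\in Q_0$, and
\item\label{w-sum} $\sum_{i\in Q_0}b_{ij}\m_i=-\nabla e_j$.
\end{enumerate}
\end{lem}
\begin{proof}
Reversing all strands exchanges the two kinds of wedge and negates both $b_{ij}$ and $\nabla$.
So we may take $\m=\m^\src$.
Let $W_\alpha$ be the downstream wedge of $\alpha$.
Of the four regions at an interior crossing $\alpha$, it contains only $t(\alpha)$.

\ref{w-count}
Consider the function $\varphi=\sum_{\alpha\in E_j}\mathbf 1_{W_\alpha}-\mathbf 1_j$ on the complement of the strands.
Take a side of $j$, running from $\alpha$ to $\beta$, and say that $j$ is on its left; the other case is symmetric.
Its strand bounds $W_\alpha$ from $\alpha$ onwards, with this wedge on the left.
It also bounds $W_\beta$ from $\beta$ onwards, with this wedge on the right.
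So the jump of $\mathbf 1_{W_\alpha}$ across the strand is cancelled by that of $-\mathbf 1_j$ between $\alpha$ and $\beta$, and by that of $\mathbf 1_{W_\beta}$ after $\beta$.
As the side varies, this accounts exactly once for every jump of every summand of $\varphi$.
Hence $\varphi$ is constant.
Its value on $j$ is $d_j-1$, and evaluating it on $i$ gives the claim.

\ref{w-sum}
Let $\alpha$ be an interior crossing, with adjacent oriented regions $r$ and $r'$.
We claim that
\begin{equation}
\label{eq:corner}
\m_{s(\alpha)}+\m_{t(\alpha)}-\m_r-\m_{r'}=\{\alpha\}
\end{equation}
in $\ZZ^{Q_1}$.
The coefficient of $\alpha$ on the left is $1$.
For $\beta\neq\alpha$, the boundary of $W_\beta$ either misses $\alpha$ or passes through it along a single strand, by \ref{P2} and \ref{P3}.
So $W_\beta$ contains none, all, or two adjacent ones of the four regions at $\alpha$, and in each case the coefficient of $\beta$ is $0$.

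Now sum \eqref{eq:corner} over the outgoing arrows at $j$, and subtract the sum over the incoming ones.
The terms $\m_j$ cancel.
So do the terms from oriented regions, since the region across a side of $j$ appears once at each end of that side.
What remains is \ref{w-sum}.
\end{proof}

\begin{prop}
\label{p:proportional}
The seeds $u^\src$ and $u^\tgt$ are proportional, with $\yhat$-variables $\yhat_j=w^{\nabla e_j}$.
The columns of $B_D$ are linearly independent.
\end{prop}
\begin{proof}
Lemma~\ref{l:wedge}\ref{w-sum} gives the $\yhat$-variables of both seeds.
It also shows that a relation $h$ among the columns of $B_D$, extended by zero to the frozen vertices, satisfies $\nabla h=0$.
Since $Q$ is connected, $h=0$.

By Theorem~\ref{t:MS}\ref{MS-basis}, we may write $\m_i^\tgt=\sum_lc_l\m_l^\src$ with $c_l\in\ZZ$.
Counting edges at a node gives $\sum_lc_l=1$.
For mutable $j$, counting edges in $E_j$ with Lemma~\ref{l:wedge}\ref{w-count} then gives
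\[d_j-1+\delta_{ij}=d_j-1+c_j.\]
So $u_i^\tgt/u_i^\src\in\PP(u^\src)$ if $i$ is mutable, and $u_i^\tgt\in\PP(u^\src)$ if $i$ is frozen.
The same holds with source and target exchanged, so $\PP(u^\src)=\PP(u^\tgt)$.
\end{proof}

\begin{prop}
\label{p:expansion}
For every $j\in Q_0$ we have $x_j^\tgt=(u_j^\tgt)^{-1}P_j(\yhat)$, where $P_j$ is a polynomial with constant term $1$.
\end{prop}
\begin{proof}
We use height functions, as in \cite{Pro}.
The difference of two perfect matchings sums to zero around each node.
Since the disc is simply connected, this difference is $\nabla h$ for some $h\in\ZZ^{Q_0}$.
Consequently, an oriented cycle of $Q$ contains the same number of arrows from every perfect matching.
This number is positive, because any arrow $\alpha$ lies in the matching $\m^\tgt_{s(\alpha)}$.

Put $\m=\m_j^\tgt$.
Every mutable vertex $i$ has an incoming arrow outside $\m$.
For $i\neq j$ this follows from Lemma~\ref{l:wedge}\ref{w-count}.
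For $i=j$ it holds because the upstream wedge of an interior crossing $\alpha$ does not contain $t(\alpha)$.
Following such arrows backwards we can never close a cycle, so we must reach a frozen vertex.
Thus every mutable vertex is the end of a path which starts at a frozen vertex and avoids $\m$.

Now let $\mu$ be a perfect matching with $\partial\mu=I_j^\tgt=\partial\m$, and write $\mu-\m=\nabla h$.
The two matchings have the same half-edges, so $h$ is constant on the frozen vertices, and we normalise it to vanish there.
On arrows outside $\m$ we have $\nabla h\geq0$, so the paths just found show that $h\geq0$.
Moreover
\[w^\mu=w^{\m}w^{\nabla h}=(u_j^\tgt)^{-1}\prod_{i\ \mathrm{mutable}}\yhat_i^{\,h(i)},\]
and $h=0$ exactly when $\mu=\m$.
Summing over $\mu$ gives the result.
\end{proof}

\begin{thm}
\label{t:main}
For every Postnikov diagram $D$, with positroid $\mathcal P$, the source-labelled cluster structure on $\CC[\widehat\Pi^\circ_{\mathcal P}]$ quasi-coincides with the target-labelled one.
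\end{thm}
\begin{proof}
By Theorem~\ref{t:FS} and Propositions~\ref{p:proportional} and~\ref{p:expansion}, we may apply Theorem~\ref{t:criterion} with $x=u^\tgt$ and $z=x^\tgt$.
Together with Proposition~\ref{p:proportional}, this gives
\[x^\tgt\sim u^\tgt\sim u^\src.\]
Applying $\tau$ to the relation $x^\tgt\sim u^\src$ gives $u^\tgt\sim x^\src$.
Hence $x^\tgt\sim x^\src$, and Lemma~\ref{l:sim} completes the proof.
\end{proof}

\begin{eg}
Take the diagram with $(k,n)=(3,7)$ from \cite[Ex.~6.17]{Pre}.
Its quiver has mutable vertices $a,b,c$ and frozen vertices $1,\dots,7$.
The arrows meeting $a$ or $b$ are
\[a\to b\to c\to a,\qquad 6\to a\to7,\qquad4\to b\to5.\]
Here $I_b^\tgt=157$.
Three matchings have this boundary value, with height functions $0$, $e_b$ and $e_a+e_b$.
Writing $u=u^\tgt$, we obtain
\[\Delta_{157}=\frac{1+\yhat_b+\yhat_a\yhat_b}{u_b}
=\frac{1}{u_4u_6}\cdot\frac{u_au_4u_6+u_cu_5u_6+u_bu_5u_7}{u_au_b}.\]
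By \eqref{eq:match}, this must be a cluster variable in the mutation class of $u$, up to a frozen factor.
Indeed, the last fraction is the variable obtained by mutating at $a$ and then at $b$.
\end{eg}

\section{The twist}
\label{s:twist}

An automorphism of $R$ is a \emph{quasi-cluster morphism} from one cluster structure to another when the image of the first quasi-coincides with the second.
Given a seed $(x,B)$ with a green-to-red sequence, we normalise its \emph{Donaldson--Thomas transformation} to be $x_j\mapsto x_j^{-1}F_j(\yhat(x))$, with $F_j$ as in Proposition~\ref{p:red} and $F_j=1$ for frozen $j$.
The argument above also recovers \cite[Thm.~7.2]{Pre} and \cite[Thm.~B]{CLSW}.

\begin{thm}
The left twist $\tau$ is a quasi-cluster morphism from either of the two cluster structures on $R_D$ to either of them.
The right twist $\tau^{-1}$ is the Donaldson--Thomas transformation of $(x^\tgt,B_D)$.
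\end{thm}
\begin{proof}
We have shown that $\tau(x^\tgt)\sim x^\tgt\sim x^\src$, and hence also $\tau(x^\src)\sim\tau(x^\tgt)$.
This is the first statement.
For $x=u^\tgt$ and $z=x^\tgt$, equation \eqref{eq:match} reads $x_j^\tgt=(u_j^\tgt)^{-1}F_j(\yhat(u^\tgt))$.
Applying $\tau^{-1}$ gives $\tau^{-1}(x_j^\tgt)=(x_j^\tgt)^{-1}F_j(\yhat(x^\tgt))$, which is the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMRS} A.~Benito, G.~Muller, J.~Rajchgot and K.~E.~Smith, Singularities of locally acyclic cluster algebras, \emph{Algebra Number Theory} \textbf{9} (2015).

\bibitem{BDP} T.~Br\"ustle, G.~Dupont and M.~P\'erotin, On maximal green sequences, \emph{Int. Math. Res. Not.} (2014).

\bibitem{CLSW} R.~Casals, I.~Le, M.~Sherman-Bennett and D.~Weng, Demazure weaves for reduced plabic graphs (with a proof that Muller--Speyer twist is Donaldson--Thomas), arXiv:2308.06184.

\bibitem{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, Quivers with potentials and their representations II: applications to cluster algebras, \emph{J. Amer. Math. Soc.} \textbf{23} (2010).

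\bibitem{FZ} S.~Fomin and A.~Zelevinsky, Cluster algebras IV: coefficients, \emph{Compos. Math.} \textbf{143} (2007).

\bibitem{FS} N.~Ford and K.~Serhiyenko, Green-to-red sequences for positroids, \emph{J. Combin. Theory Ser. A} \textbf{159} (2018).

\bibitem{Fra} C.~Fraser, Quasi-homomorphisms of cluster algebras, \emph{Adv. in Appl. Math.} \textbf{81} (2016).

\bibitem{FSB} C.~Fraser and M.~Sherman-Bennett, Positroid cluster structures from relabeled plabic graphs, \emph{Algebr. Comb.} \textbf{5} (2022).

\bibitem{GL} P.~Galashin and T.~Lam, Positroid varieties and cluster algebras, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{56} (2023).

\bibitem{GS} A.~Goncharov and L.~Shen, Donaldson--Thomas transformations of moduli spaces of $G$-local systems, \emph{Adv. Math.} \textbf{327} (2018).

\bibitem{GHK} M.~Gross, P.~Hacking and S.~Keel, Birational geometry of cluster algebras, \emph{Algebr. Geom.} \textbf{2} (2015).

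\bibitem{KLS} A.~Knutson, T.~Lam and D.~E.~Speyer, Positroid varieties: juggling and geometry, \emph{Compos. Math.} \textbf{149} (2013).

\bibitem{MMSV} K.~M\'esz\'aros, G.~Musiker, M.~Sherman-Bennett and A.~Vidinas, Dimer face polynomials in knot theory and cluster algebras, arXiv:2408.11156.

\bibitem{Mul} G.~Muller, $\mathcal A=\mathcal U$ for locally acyclic cluster algebras, \emph{SIGMA} \textbf{10} (2014).

\bibitem{MSacyclic} G.~Muller and D.~E.~Speyer, Cluster algebras of Grassmannians are locally acyclic, \emph{Proc. Amer. Math. Soc.} \textbf{144} (2016).

\bibitem{MS} G.~Muller and D.~E.~Speyer, The twist for positroid varieties, \emph{Proc. Lond. Math. Soc.} \textbf{115} (2017).

\bibitem{NZ} T.~Nakanishi and A.~Zelevinsky, On tropical dualities in cluster algebras, \emph{Contemp. Math.} \textbf{565} (2012).

\bibitem{Pos} A.~Postnikov, Total positivity, Grassmannians, and networks, arXiv:math/0609764.

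\bibitem{Pre} M.~Pressland, Quasi-coincidence of cluster structures on positroid varieties, arXiv:2307.13369.

\bibitem{Pro} J.~Propp, Lattice structure for orientations of graphs, arXiv:math/0209005.

\bibitem{Qin} F.~Qin, Bases for upper cluster algebras and tropical points, \emph{J. Eur. Math. Soc.} \textbf{26} (2024).

\bibitem{Sco} J.~Scott, Grassmannians and cluster algebras, \emph{Proc. Lond. Math. Soc.} \textbf{92} (2006).

\bibitem{SSBW} K.~Serhiyenko, M.~Sherman-Bennett and L.~Williams, Cluster structures in Schubert varieties in the Grassmannian, \emph{Proc. Lond. Math. Soc.} \textbf{119} (2019).

\bibitem{Wu} Y.~Wu, Quasi-equivalence of relabeled positroid cluster structures, arXiv:2609.30637.

\end{thebibliography}

\end{document}
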